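\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\curves}{\mathcal{S}}
\newcommand{\cone}{\mathcal{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Mod}{\operatorname{Mod}_S}
\newcommand{\Lsym}{L_{\mathrm{sym}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmhoro}{Theorem~\ref{thm:horo}}
\newtheorem*{thmiso}{Theorem~\ref{thm:iso}}
\newtheorem*{thmdistinct}{Theorem~\ref{thm:distinct}}

\begin{document}

\title[Horoboundary and isometries via Dehn twists]
{The horoboundary and isometries of Thurston's Lipschitz metric via Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Walsh's theorem identifying the horofunction
compactification of Thurston's Lipschitz metric with the Thurston
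compactification. The main step is a formula that recovers a point from the
growth of its horofunction along orbits of Dehn twists. The same formula gives
short proofs of his two rigidity theorems, which describe the isometries of the
metric and show that it distinguishes between surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_{g,n}$ be a connected oriented surface of genus $g$ with $n$ punctures
and negative Euler characteristic, and let $\T(S)$ be its Teichm\"uller space
of complete finite-area hyperbolic structures. By a \emph{curve} we mean an
isotopy class of essential non-peripheral simple closed curves. We write
$\curves$ for the set of curves, and $\ell_x(\beta)$ for the length of the
geodesic representing $\beta$ in $x\in\T(S)$.

Thurston's asymmetric distance $L(x,y)$ is the logarithm of the best Lipschitz
constant of a homeomorphism from $x$ to $y$ isotopic to the identity. We use it
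only through his formula~\cite{Thurston}
\[
L(x,y)=\log\sup_{\beta\in\curves}\frac{\ell_y(\beta)}{\ell_x(\beta)}.
\]

The purpose of this note is to give a simpler proof of the following theorem of
Walsh~\cite{Walsh}. Here $\ML$ is the space of measured laminations, $\PML$ is
its projectivisation, $i$ is the intersection number, and $b\in\T(S)$ is a
base-point.

\begin{thmhoro}
The identity map of $\T(S)$ extends to a homeomorphism from the Thurston
compactification onto the horofunction compactification of $L$. In particular,
the same sequences converge in both. The point $[\mu]\in\PML$ is sent to
\[
\Psi_\mu(x)=\log\sup_{\eta\in\ML\setminus\{0\}}\frac{i(\mu,\eta)}{\ell_x(\eta)}
-\log\sup_{\eta\in\ML\setminus\{0\}}\frac{i(\mu,\eta)}{\ell_b(\eta)}.
\]
\end{thmhoro}

The formula for $\Psi_\mu$, and the plan of showing that $\Psi$ is a continuous
injection on a compact space, are Walsh's. He obtains continuity from geodesic
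currents. For injectivity, he uses the density of maximal uniquely ergodic
laminations to control where the suprema are attained. We instead write down
the inverse of $\Psi$. If $T_\alpha$ is the Dehn twist about a curve $\alpha$,
and $\mu$ is scaled so that the second supremum above is $1$, then
\[
\bigl|\exp\Psi_\mu(T_\alpha^k b)-k\,q_\alpha\, i(\mu,\alpha)\bigr|\le 1,
\qquad\text{for all $k\ge0$},
\]
where $q_\alpha>0$ depends only on $\alpha$ and $b$. The same holds for points
of $\T(S)$, with length in place of intersection number. For continuity, we use
that hyperbolic length is a maximum of intersection numbers with laminations.
Neither argument needs currents or unique ergodicity, and punctured surfaces
need no separate treatment.

The inversion formula also shortens the proofs of the two rigidity theorems
of~\cite{Walsh}. Let $\Mod$ be the extended mapping class group.

\begin{thmiso}
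Suppose that $3g-3+n\ge2$ and $(g,n)\ne(1,2)$. Then each isometry of
$(\T(S),L)$ is induced by an element of $\Mod$.
\end{thmiso}

\begin{thmdistinct}
Suppose that $\T(S_{g,n})$ and $\T(S_{g',n'})$ are isometric for their
Lipschitz metrics. Then either $(g,n)=(g',n')$, or the pair
$\{(g,n),(g',n')\}$ is one of $\{(1,1),(0,4)\}$, $\{(1,2),(0,5)\}$, and
$\{(2,0),(0,6)\}$.
\end{thmdistinct}

Like Walsh, we follow Ivanov's strategy~\cite{Ivanov01} of reducing to the
rigidity of the curve complex, and we detect disjoint laminations by the
existence of a common upper bound. To see that isometries respect the relevant
order, Walsh computes the detour cost. This takes the asymptotics of stretch
lines and a delicate construction of curves that distinguish ergodic measures.
Here, the invariance of the order is immediate from the inversion formula. We
do not reprove his formula for the detour cost, or his theorem that all
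horofunctions are Busemann points, since we need neither.

Walsh's description of the boundary has counterparts for the Teichm\"uller
metric~\cite{LiuSu}, the arc metric~\cite{ALPS}, and filling
currents~\cite{JMG}; see also the general framework of Masai~\cite{Masai}.
Jyothis and Tao~\cite{JT} recently derived Theorem~\ref{thm:iso} from
Theorem~\ref{thm:horo} by computing stars at infinity, using short markings and
shearing coordinates. The exceptional surfaces, which we do not treat, were
settled by infinitesimal methods in~\cite{DLRT,Pan,HOP}.

Our ingredients have precedents. Dumas, Lenzhen, Rafi, and Tao~\cite{DLRT} use
sequences of Dehn twists to read lengths of curves from the unit tangent
sphere. Lemma~\ref{lem:below} records a known property of horocyclic
foliations; compare~\cite{Papadopoulos} and~\cite[Expos\'e~8]{FLP}. Our use of
it resembles the use of the analogous formula for extremal length
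in~\cite{GM,Miyachi}.

Section~\ref{sec:horo} fixes our conventions on horofunctions.
Section~\ref{sec:tools} contains two lemmas on length functions, from which
Theorem~\ref{thm:horo} is deduced in Section~\ref{sec:main}. The rigidity
theorems are proved in Section~\ref{sec:iso}.

\section{The horofunction boundary}
\label{sec:horo}

The Teichm\"uller space of the thrice-punctured sphere is a point, so we assume
that $3g-3+n\ge1$.

The metric $\Lsym(x,y):=L(x,y)+L(y,x)$ is proper and induces the usual topology
of $\T(S)$; see~\cite{PT}. Give the space $C(\T(S))$ of continuous real
functions the topology of uniform convergence on $\Lsym$-bounded sets. By
properness, a sequence of $1$-Lipschitz functions converges in this topology as
soon as it converges pointwise.

Following Gromov~\cite{Gromov}, represent $y\in\T(S)$ by the function
\[
\psi_y(x):=L(x,y)-L(b,y).
\]
The \emph{horofunction compactification} is the closure of
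$\{\psi_y\mid y\in\T(S)\}$ in $C(\T(S))$. The points added in taking the
closure are the \emph{horofunctions}.

An \emph{isometry} is a bijection preserving $L$. Let $f\colon\T(S)\to\T(S')$
be one, and let $b'$ be the base-point of $\T(S')$. The map
\begin{equation}
\label{eq:action}
\xi\longmapsto \xi\circ f^{-1}-\xi(f^{-1}(b'))
\end{equation}
is continuous and sends $\psi_y$ to $\psi_{f(y)}$. The same is true with $f$
and $f^{-1}$ exchanged, so $f$ extends to a homeomorphism between the
horofunction compactifications.

\section{Horocyclic foliations and Dehn twists}
\label{sec:tools}

Measured laminations are compactly supported, and $\ML$ includes the zero
lamination. We rely on the following classical facts. For (A) and (B),
see~\cite{FLP,Bonahon,PH,PThandbook}. For (C), see the appendix
to~\cite[Expos\'e~4]{FLP} or~\cite[Proposition~3.4]{FM}.

\begin{itemize}
\item[(A)]
Weighted curves are dense in $\ML$, and $\PML$ is compact. The intersection
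number is continuous and symmetric on $\ML\times\ML$, homogeneous in each
variable, and zero on the diagonal. Each $\ell_x$ extends to a continuous
homogeneous function on $\ML$, positive away from $0$. A lamination $\mu$ is
determined by the function $i(\mu,\cdot)$ on $\curves$.

\item[(B)]
Let $\cone$ consist of the functions on $\curves$ of the form $t\ell_x$, with
$t>0$ and $x\in\T(S)$, or of the form $i(\mu,\cdot)$, with
$\mu\in\ML\setminus\{0\}$. Give it the topology of pointwise convergence. The
\emph{Thurston compactification} $\cone/\R_{>0}$ is compact and metrisable. It
is the disjoint union of embedded copies of $\T(S)$ and $\PML$, the first of
which is dense.

\item[(C)]
For all curves $\alpha$, $\beta$, $\gamma$ and integers $k\ge0$,
\[
\bigl|i(\gamma,T_\alpha^k\beta)-k\,i(\alpha,\beta)\,i(\gamma,\alpha)\bigr|
\le i(\gamma,\beta).
\]
\end{itemize}

We identify a lamination $\mu$, and in particular a curve, with the function
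$\mu(\cdot):=i(\mu,\cdot)$ on $\curves$. Functions on $\curves$ are ordered
pointwise.

\begin{lemma}
\label{lem:below}
For each $z\in\cone$ and $\alpha\in\curves$, there is $\mu\in\ML$ with
$\mu\le z$ and $\mu(\alpha)=z(\alpha)$.
\end{lemma}

\begin{proof}
If $z$ is a lamination, take $\mu=z$. Otherwise, we may rescale so that
$z=\ell_x$. Extend $\alpha$ to a geodesic pants decomposition of $x$, and cut
each pair of pants into two ideal triangles. This gives a geodesic lamination
$\lambda$ with finitely many leaves, one of which is $\alpha$.

Let $F$ be Thurston's horocyclic foliation of
$\lambda$~\cite{Thurston,PThandbook}. Its leaves are perpendicular to
$\lambda$, and cross the three spikes of each triangle along horocycles. The
central region of each triangle is left unfoliated. The transverse measure is
arc length along $\lambda$. After collapsing the central regions and discarding
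the leaves that encircle punctures, $F$ determines an element $\mu$ of $\ML$.
The number $\mu(\beta)$ is the infimum of the $F$-measures of loops in the
class $\beta$, and any loop transverse to $F$ attains
it~\cite[Expos\'e~5]{FLP}.

In the upper half-plane, a spike has the form
$\{(s,t)\mid 0\le s\le1,\ t\ge1\}$, and the transverse measure on it is
$|dt|/t$. This is at most the hyperbolic length element. So the $F$-measure of
a closed geodesic is at most its length, whence $\mu\le\ell_x$. The geodesic
$\alpha$ is transverse to $F$ and has measure $\ell_x(\alpha)$, whence
$\mu(\alpha)=\ell_x(\alpha)$.
\end{proof}

\begin{lemma}
\label{lem:twist}
For all $z\in\cone$, curves $\alpha$ and $\beta$, and integers $k\ge0$,
\[
\bigl|z(T_\alpha^k\beta)-k\,i(\alpha,\beta)\,z(\alpha)\bigr|\le z(\beta).
\]
\end{lemma}

\begin{proof}
By (C) and the density of weighted curves, every $\mu\in\ML$ satisfies
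\[
\mu(T_\alpha^k\beta)\le k\,i(\alpha,\beta)\,\mu(\alpha)+\mu(\beta)
\quad\text{and}\quad
k\,i(\alpha,\beta)\,\mu(\alpha)\le\mu(T_\alpha^k\beta)+\mu(\beta).
\]
In each inequality, take the supremum over $\mu\le z$ and apply
Lemma~\ref{lem:below}.
\end{proof}

\section{The horoboundary of the Lipschitz metric}
\label{sec:main}

For $z\in\cone\cup\{0\}$ and $x\in\T(S)$, set
\[
E_z(x):=\sup_{\beta\in\curves}\frac{z(\beta)}{\ell_x(\beta)}.
\]
If $z=\ell_y$, this is $e^{L(x,y)}$. If $z$ is a lamination $\mu$, then (A)
gives
\begin{equation}
\label{eq:max}
E_\mu(x)=\max\{i(\mu,\eta)\mid \eta\in\ML,\ \ell_x(\eta)=1\}.
\end{equation}
The maximum is over a compact set, so $E_\mu(x)$ is finite and depends
continuously on $\mu\in\ML$.

Thus, for every $z\in\cone$, we may define
\[
\Psi_z(x):=\log E_z(x)-\log E_z(b).
\]
This function depends only on the projective class of $z$. It is $1$-Lipschitz
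for $\Lsym$, because $E_z(x)\le e^{L(x,y)}E_z(y)$. It equals $\psi_y$ when
$z=\ell_y$. By~\eqref{eq:max}, it is given by the formula in the introduction
when $z$ is a lamination.

The next lemma is the inversion formula. Mapping classes act on $\T(S)$ so that
$\ell_{hx}(h\beta)=\ell_x(\beta)$.

\begin{lemma}
\label{lem:inversion}
For all $z\in\cone$, curves $\alpha$, and integers $k\ge0$,
\[
\bigl|E_z(T_\alpha^k b)-k\,E_\alpha(b)\,z(\alpha)\bigr|\le E_z(b).
\]
Consequently, for $z$ and $w$ in $\cone$, we have $z\le w$ if and only if
$E_z\le E_w$.
\end{lemma}

\begin{proof}
Replacing $\beta$ by $T_\alpha^k\beta$ in the definition of $E_z$ gives
\[
E_z(T_\alpha^k b)=\sup_{\beta\in\curves}\frac{z(T_\alpha^k\beta)}{\ell_b(\beta)}.
\]
The estimate now follows on dividing the inequality of Lemma~\ref{lem:twist} by
$\ell_b(\beta)$ and taking suprema over $\beta$. Hence
\[
z(\alpha)=\lim_{k\to\infty}\frac{E_z(T_\alpha^k b)}{k\,E_\alpha(b)},
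\]
and so $E_z\le E_w$ implies $z\le w$. The converse is clear.
\end{proof}

\begin{lemma}
\label{lem:continuous}
If $z_k\to z$ in $\cone$, then $E_{z_k}(x)\to E_z(x)$ for each $x\in\T(S)$.
\end{lemma}

\begin{proof}
A supremum of continuous functions is lower semicontinuous, so
$\liminf E_{z_k}(x)\ge E_z(x)$.

For the opposite bound, pass to a subsequence along which $E_{z_k}(x)$ tends to
its upper limit. By Lemma~\ref{lem:below}, there are laminations
$\mu_k\le z_k$ with $E_{\mu_k}(x)\ge E_{z_k}(x)-1/k$. Write $\mu_k=t_k\nu_k$
with $t_k\ge0$ and $\ell_b(\nu_k)=1$. We may assume that $\nu_k$ converges to
some $\nu\ne0$. Choose a curve $\gamma$ with $\nu(\gamma)>0$. Since
$t_k\nu_k(\gamma)\le z_k(\gamma)$, the sequence $t_k$ is bounded. So, along a
further subsequence, $\mu_k$ converges to some $\mu\in\ML$, and $\mu\le z$.
Therefore
\[
\lim E_{z_k}(x)\le\lim E_{\mu_k}(x)=E_\mu(x)\le E_z(x).
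\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:horo}
The assignment $[z]\mapsto\Psi_z$ is a homeomorphism from the Thurston
compactification onto the horofunction compactification, and it sends each
$y\in\T(S)$ to $\psi_y$.
\end{theorem}

\begin{proof}
Suppose that $\Psi_z=\Psi_w$, and rescale $w$ so that $E_z(b)=E_w(b)$. Then
$E_z=E_w$, and so $z=w$ by Lemma~\ref{lem:inversion}. Thus the map is
injective.

If $[z_k]\to[z]$, we may choose the representatives so that $z_k\to z$. By
Lemma~\ref{lem:continuous}, the $1$-Lipschitz functions $\Psi_{z_k}$ converge
to $\Psi_z$ pointwise, and hence in $C(\T(S))$. Thus the map is continuous.

Its domain is compact and its target is Hausdorff, so it is a homeomorphism
onto a closed set. Since $\T(S)$ is dense in the domain, this set is the
closure of $\{\psi_y\mid y\in\T(S)\}$.
\end{proof}

\section{Isometries}
\label{sec:iso}

The curve complex $\CC(S)$ has a simplex for each finite set of pairwise
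disjoint curves. It is connected when $3g-3+n\ge2$; see~\cite[Theorem~4.3]{FM}.
As in~\cite{Walsh}, we use the following rigidity results. The first is due to
Ivanov, Korkmaz, and Luo~\cite{Ivanov97,Korkmaz,Luo}, and the second
is~\cite[Lemma~2.1]{Luo}.

\begin{theorem}
\label{thm:complex}
Suppose that $3g-3+n\ge2$ and $3g'-3+n'\ge2$.
\begin{itemize}
\item[(i)] If $(g,n)\ne(1,2)$, then each automorphism of $\CC(S_{g,n})$ is
induced by an extended mapping class.
\item[(ii)] If $\CC(S_{g,n})\cong\CC(S_{g',n'})$ and $(g,n)\ne(g',n')$, then
$\{(g,n),(g',n')\}$ is $\{(1,2),(0,5)\}$ or $\{(2,0),(0,6)\}$.
\end{itemize}
\end{theorem}

Let $f\colon\T(S)\to\T(S')$ be an isometry. By Theorem~\ref{thm:horo}
and~\eqref{eq:action}, it induces a homeomorphism $\PML(S)\to\PML(S')$, which
sends $[\mu]$ to the class $[\mu']$ such that $E_{\mu'}\circ f$ is proportional
to $E_\mu$. Choosing the representative for which these functions are equal,
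and putting $f_*0:=0$, we obtain a homogeneous bijection
$f_*\colon\ML(S)\to\ML(S')$ with
\begin{equation}
\label{eq:lift}
E_{f_*\mu}(f(x))=E_\mu(x),
\qquad\text{for all $\mu\in\ML(S)$ and $x\in\T(S)$}.
\end{equation}
By Lemma~\ref{lem:inversion}, this equation determines $f_*$. So $f\mapsto f_*$
respects composition, and gives the usual action on $\ML$ when $f$ is a mapping
class.

\begin{lemma}
\label{lem:order}
The map $f_*$ and its inverse preserve the relations $\mu\le\nu$ and
$i(\mu,\nu)=0$.
\end{lemma}

\begin{proof}
For the first relation, combine~\eqref{eq:lift} with
Lemma~\ref{lem:inversion}. For the second, we show that $i(\mu,\nu)=0$ exactly
when $\mu$ and $\nu$ have a common upper bound in $\ML$. If $i(\mu,\nu)=0$,
then $\mu+\nu$ is a measured lamination, and is such a bound. Conversely,
suppose that $\mu\le\lambda$ and $\nu\le\lambda$ with $\lambda\in\ML$. These
inequalities extend from $\curves$ to $\ML$ by density, so
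\[
i(\mu,\nu)\le i(\lambda,\nu)\le i(\lambda,\lambda)=0.
\qedhere
\]
\end{proof}

Write $\mu^\perp$ for the set of $\nu\in\ML$ with $i(\mu,\nu)=0$. The next
lemma takes the place of the codimension theorem of~\cite{Ivanov01} used by
Walsh. The subsurface argument in its proof is standard, and appears also
in~\cite{JT}.

\begin{lemma}
\label{lem:curves}
Suppose that $3g-3+n\ge2$. A non-zero $\mu\in\ML$ is a weighted curve if and
only if
\begin{itemize}
\item[(a)] two elements of $\mu^\perp$ have positive intersection number, and
\item[(b)] every $\nu\in\ML$ with $\mu^\perp\subset\nu^\perp$ is a multiple of
$\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\alpha$ be a curve, and extend it to a pants decomposition. This contains
at least one other curve, and each other curve in it is crossed by some curve
disjoint from $\alpha$. This gives (a). If $\alpha^\perp\subset\nu^\perp$, then
$\nu$ crosses no pants curve, and so is a weighted sum of pants curves. The
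crossing curves just mentioned force all weights except that of $\alpha$ to
vanish. This gives (b).

Conversely, assume (a) and (b). It is enough to find a curve $\gamma$ with
$\mu^\perp\subset\gamma^\perp$. Let $\lambda$ be a minimal component of the
support of $\mu$. If $\lambda$ is a closed leaf, take $\gamma=\lambda$.

Otherwise, $\lambda$ fills an open subsurface $Y$ bounded by closed geodesics:
each component of $Y\setminus\lambda$ is an ideal polygon, a once-punctured
ideal polygon, or a crown around a boundary curve of $Y$; see~\cite{CB,CEG}. A
geodesic that meets such a component and does not cross $\lambda$ must run out
a spike, and so accumulates on $\lambda$. It cannot be a leaf of a measured
lamination, since the closure of such a leaf is minimal. Hence each element of
$\mu^\perp$ meets $Y$ only in leaves of $\lambda$. By (a), it follows that
$Y\ne S$, and we take $\gamma$ to be any boundary curve of $Y$.
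\end{proof}

By Lemmas~\ref{lem:order} and~\ref{lem:curves}, \emph{every isometry
$\T(S)\to\T(S')$ induces an isomorphism $\CC(S)\to\CC(S')$}, provided that both
surfaces satisfy $3g-3+n\ge2$.

It remains to see that an isometry is determined by its action on curves. The
comparison of $\alpha$ and $\beta$ with $\alpha+\beta$ below is similar to a
step in Pan's proof of linearity rigidity~\cite{Pan}.

\begin{lemma}
\label{lem:kernel}
Suppose that $3g-3+n\ge2$. An isometry $f$ of $\T(S)$ that induces the identity
on $\CC(S)$ is the identity.
\end{lemma}

\begin{proof}
Curves are dense in $\PML$, so $f$ fixes $\PML$ pointwise. Thus
$f_*\mu=c(\mu)\mu$ for $\mu\ne0$, where $c(\mu)>0$ depends only on $[\mu]$.

Let $\alpha$ and $\beta$ be disjoint curves. Applying the powers of $f_*$ to
the inequality $\alpha\le\alpha+\beta$, we get from Lemma~\ref{lem:order} that
\[
c(\alpha)^k\,\alpha\le c(\alpha+\beta)^k\,(\alpha+\beta),
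\qquad\text{for all $k\in\Z$}.
\]
Evaluating on a curve that crosses $\alpha$ and letting $k\to\pm\infty$, we see
that $c(\alpha)=c(\alpha+\beta)$. By symmetry, $c(\alpha)=c(\beta)$. Since
$\CC(S)$ is connected, $c$ takes a single value $c_0$ on curves.

Fix $x\in\T(S)$. By~\eqref{eq:lift}, the equation $E_{c_0\mu}(f(x))=E_\mu(x)$
holds for weighted curves, and hence by continuity for all $\mu\in\ML$. Now
$E_\mu(x)\le1$ means exactly that $\mu\le\ell_x$. So $\mu\le\ell_x$ if and only
if $c_0\mu\le\ell_{f(x)}$. Lemma~\ref{lem:below} then gives
$\ell_{f(x)}=c_0\ell_x$, and so $f(x)=x$ by (B).
\end{proof}

\begin{theorem}
\label{thm:iso}
Suppose that $3g-3+n\ge2$ and $(g,n)\ne(1,2)$. Then each isometry of
$(\T(S),L)$ is induced by an element of $\Mod$.
\end{theorem}

\begin{proof}
An isometry $f$ induces an automorphism of $\CC(S)$. By
Theorem~\ref{thm:complex}(i), some $h\in\Mod$ induces the same one. Apply
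Lemma~\ref{lem:kernel} to $h^{-1}\circ f$.
\end{proof}

\begin{theorem}
\label{thm:distinct}
Suppose that $\T(S_{g,n})$ and $\T(S_{g',n'})$ are isometric for their
Lipschitz metrics. Then either $(g,n)=(g',n')$, or the pair
$\{(g,n),(g',n')\}$ is one of $\{(1,1),(0,4)\}$, $\{(1,2),(0,5)\}$, and
$\{(2,0),(0,6)\}$.
\end{theorem}

\begin{proof}
The two spaces are homeomorphic, so comparing dimensions gives
$3g-3+n=3g'-3+n'$. If this number is $0$, both types are $(0,3)$. If it is $1$,
each type is $(1,1)$ or $(0,4)$. Otherwise, the curve complexes are isomorphic,
and Theorem~\ref{thm:complex}(ii) applies.
\end{proof}

\end{document}
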